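\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the phase transition\\ for the Brownian marble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R:(0,\infty)\to[0,\infty)$ be nonincreasing. In the $R$-marble of Johnston, Kyprianou, Rogers and Schertzer, Brownian motions on the line coalesce, while a gap of size $g$ is refilled with Brownian motions at rate $R(g)$. Their main theorem says that, for a class of possibly unbounded $R$, the marbles with rates $R\wedge n$ converge. The limit is the Brownian web or has macroscopic gaps, according to how $g^2R(g)$ compares with $6$ near zero.

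We give a short proof of this theorem. It rests on an exact formula: for bounded $R$, at an exponential time, the size of the gap containing a given point has density proportional to $g\phi(g)$, where $\phi$ is the positive decreasing solution of $\phi''=(1+R)\phi$. The proof covers every nonincreasing $R$, and shows that gaps survive in the limit if and only if $g\phi(g)$ is integrable. In particular, both phases occur in the critical case $g^2R(g)\to6$.
\end{abstract}

\section{Introduction and overview}

Start a Brownian motion from every point of the real line, and let any two of them merge when they meet. After an arbitrarily short time only a locally finite set of paths is left, and the line is divided into gaps. Now suppose that each gap, at a rate $R(g)$ depending on its size $g$, is filled once more with a continuum of coalescing Brownian motions. If $R$ blows up at zero, the tiny gaps created in this way are refilled almost at once, and it is not clear that any gap can grow. This is a spatial version of the question of coming down from infinity for the fast fragmentation-coalescence process \cite{KPRS}.

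Johnston, Kyprianou, Rogers and Schertzer \cite{JKRS} introduced this model. They named the case $R(g)=\lambda/g^2$ the \textbf{Brownian marble}, and found that it has gaps precisely when $\lambda<6$. In this article we give a short proof of their main theorem, using only standard facts about the Brownian web, Poisson processes and killed Brownian motion.

\subsection{Preliminaries}

Points of $[0,\infty)\times\mathbb{R}$ are written $(t,x)$, with time first. Let $(\Pi,d)$ be the usual space of continuous paths in the compactified half-plane, in which paths converge when their starting times converge and they converge locally uniformly. Let $\mathcal{H}$ be the Polish space of nonempty compact subsets of $\Pi$, with the Hausdorff metric $d_{\mathcal H}$; see \cite[Section 2.1]{SSS}. The \textbf{Brownian web} $\W\in\mathcal{H}$ is the closure of a family of coalescing Brownian motions started from a countable dense subset of the half-plane. The \textbf{bubbles} of a set of paths are the connected components of the complement of the closure of the union of their graphs. The web itself has none.

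Remove from $(s,\infty)\times\mathbb{R}$ the paths of $\W$ that start at time $s$. We call the connected components of what remains the \textbf{cells born at time $s$}. The cross-section of a cell $K$ at time $t$ is an open interval $K_t$, whose length $|K_t|$ is the \textbf{height} of the cell.

\subsection{The $R$-marble with bounded $R$}

\begin{definition}\label{df:marble}
Let $R$ be bounded and measurable. Given $\W$, declare the cells born at time $0$ to be \textbf{active}. Every active cell $K$ carries an independent clock that rings at rate $R(|K_t|)$. If it rings at time $\tau$, then $K$ \textbf{bursts}: it stops being active, the cells born inside it at time $\tau$ become active, and the open segment $\{\tau\}\times K_\tau$ is called a \textbf{cut}. The \textbf{$R$-marble} is the closure of the set of paths of $\W$ that start at time $0$ or on a cut.
\end{definition}

This is the construction of \cite[Section 1.2.4]{JKRS}, with all the coalescing Brownian motions drawn from a single web, as in \cite[Sections 4 and 5]{JKRS}. Cells that are active at the same time are disjoint, and no path of the marble meets a cell while it is active.

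\subsection{The $R$-marble with unbounded $R$ and the phase transition}

From now on $R:(0,\infty)\to[0,\infty)$ is nonincreasing, and $R_n:=R\wedge n$. The following is the main theorem of \cite{JKRS}.

\begin{theorem}[{\cite[Theorem 1.4]{JKRS}}]\label{thm:main}
Suppose that one of the following holds:
\[
\mathrm{(a)}\ \liminf_{g\downarrow0}g^2R(g)>6,\qquad
\mathrm{(b)}\ R(g)\equiv 6/g^2,\qquad
\mathrm{(c)}\ \limsup_{g\downarrow0}g^2R(g)<6.
\]
Then the $R_n$-marbles can be realised on one probability space so that they converge almost surely in $\mathcal{H}$. Moreover:
\begin{itemize}
\item In cases {\rm(a)} and {\rm(b)}, the limit has the law of the Brownian web, and so has no bubbles.
\item In case {\rm(c)}, each point of $(0,\infty)\times\mathbb{R}$ almost surely lies in a bubble of the limit.
\end{itemize}
\end{theorem}

We will obtain it from a more general statement. The equation
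\begin{equation}\label{eq:ode}
\phi''=(1+R)\phi\quad\text{on }(0,\infty)
\end{equation}
has a unique positive decreasing solution with $\phi(1)=1$. (As usual, $\phi'$ is locally absolutely continuous and the equation holds almost everywhere.) This solution decays exponentially at infinity, but may blow up at zero. Set
\[
Z:=\int_0^\infty g\,\phi(g)\,\dd g\in(0,\infty].
\]

\begin{theorem}\label{thm:test}
For every nonincreasing $R$, the $R_n$-marbles can be realised on one probability space so that they converge almost surely in $\mathcal{H}$. Moreover:
\begin{itemize}
\item If $Z=\infty$, the limit has the law of the Brownian web.
\item If $Z<\infty$, each point of $(0,\infty)\times\mathbb{R}$ almost surely lies in a bubble of the limit.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} follows because $Z=\infty$ in cases (a) and (b), and $Z<\infty$ in case (c); this is Lemma \ref{lem:six} below. Theorem \ref{thm:test} also settles the critical case $\limsup_{g\downarrow0}g^2R(g)=6$. It was provisionally conjectured in \cite{JKRS} that the limit is then always the web. We will see that this is not so.

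\subsection{Related work}

The Brownian web goes back to Arratia \cite{arratia}, T\'oth and Werner \cite{TW}, and Fontes, Isopi, Newman and Ravishankar \cite{FINR}; see \cite{SSS} for a survey.

The closest work is \cite{JKRS}, from which we take three ideas. The first is to follow the successive bubbles along a dual path, which form a \emph{vein} and are monotone in the rate. The second is to couple the marbles by giving a Poisson process to each point of a dense sequence, with priority to earlier points. The third is that in this coupling the veins settle down one after another. See \cite[Section 5.1, Proposition 5.2 and Lemma 5.3]{JKRS}. We prove everything that we use.

The main simplification is in the phase transition. In \cite{JKRS}, Warren's intertwining \cite{warren} identifies the height of a vein as a multiple of a Bessel-$3$ process with jumps to zero. That process is then analysed through a change of measure, an FKG inequality, tail asymptotics, convergence to a stable subordinator and a comparison argument. We replace all of this by Proposition \ref{prop:density} and Lemma \ref{lem:six}. We also deduce Hausdorff convergence directly from the fact that bursting times are eventually constant.

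The tools behind Proposition \ref{prop:density} are classical: size-biasing by translation invariance, and decomposition at the last renewal. The latter is standard for diffusions with resetting \cite{EM}, where equations like \eqref{eq:ode} also appear \cite{pinsky}. The condition $Z<\infty$ plays the part of the integrability condition on an excursion measure. For $R(g)=\lambda/g^2$, the link with Rivero's recurrent extensions \cite{rivero} is already noted in \cite{JKRS}.

\subsection{Overview}

\begin{itemize}
\item Section \ref{sec:web} lists the properties of the web that we need.
\item Section \ref{sec:vein} computes the height of a single vein and derives its phase transition.
\item Section \ref{sec:proof} couples the marbles and proves Theorems \ref{thm:main} and \ref{thm:test}.
\item Section \ref{sec:critical} shows that both phases occur in the critical case.
\end{itemize}

Statements about the web are understood to hold almost surely. The word ``fixed'' means deterministic, and ``for large $n$'' allows a random threshold.

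\section{The Brownian web and its dual}\label{sec:web}

We regard $\W$ as the set of paths with nonnegative starting times in a web on the whole plane. A path \textbf{enters} a point if it passes through that point strictly after starting. The following facts are standard. For (W1)--(W4) see \cite[Theorems 2.3, 2.4, 2.11 and Proposition 2.7]{SSS} and \cite[Section 3]{SS}, and for (W5) see \cite{HW,EF}.

\begin{itemize}
\item[(W1)] $\W$ is compact, so its paths are equicontinuous in the compactified half-plane. It contains a path from every point, and is closed under restricting a path to a later starting time. Paths that enter a common point agree from then on. Each path is real-valued or identically $\pm\infty$.
\item[(W2)] For all $s<t$, the set $\xi_{s,t}\subset\mathbb{R}$ of positions at time $t$ of paths started by time $s$ is locally finite.
\item[(W3)] There is a dual web, with the law of the web run backwards in time, whose paths do not cross web paths. Each of the two webs determines the other.
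\item[(W4)] A fixed point $z$ is entered by no path, and emits exactly one web path $\pi^z$ and one dual path $C^z$. The paths $\pi^z$ from a fixed countable dense set are dense in $\W$. At a fixed time, no point emits more than two web paths, and no point is entered by both a web path and a dual path.
\item[(W5)] The law of the web is translation invariant, and ergodic under spatial translations. The parts of the web before and after a fixed time are independent.
\end{itemize}

By (W1) and (W2), a cell is the open region between two paths that leave a common point, its \textbf{tip}, up to the time they meet. Two cells are either disjoint or nested, with the younger inside the older.

A fixed point $z=(t,x)$ lies, for every $s\in[0,t)$, in a cell $K^z(s)$ born at time $s$. By (W3), the dual path $C^z$ stays in the closure of this cell and passes through its tip. At any time in $(s,t)$ at which (W4) holds, it lies in the cell itself. If $z'$ is another fixed point and $c(z,z')$ is the time at which $C^z$ and $C^{z'}$ meet, then for $s\in[0,t)$,
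\begin{equation}\label{eq:share}
z'\in K^z(s)\ \text{ if }s<c(z,z'),\qquad z'\notin K^z(s)\ \text{ if }s>c(z,z').
\end{equation}
Indeed, in the first case $K^z(s)$ and $K^{z'}(s)$ both contain the common position of the two dual paths at a rational time in $(s,c(z,z'))$. Conversely, if the two cells coincide, both dual paths pass through the tip.

We will use the strong Markov property in the following form.

\begin{lemma}\label{lem:markov}
Fix $z=(t,x)$ and $h>0$. Let $T$ be a fixed time, or the meeting time of the dual paths from two fixed points. Conditionally on $h<T\le t$, the web before time $T$ seen from $(T,C^z_T)$ has the law of the web before time $0$ seen from the origin.
\end{lemma}

\begin{proof}
Let $T_m$ be the largest multiple of $2^{-m}$ strictly below $T$. The event $\{h<T\le t,\ T_m=s\}$ and the position $C^z_s$ are determined by the web after time $s$. By (W5), the dual paths started at or before time $T_m$, seen from $(T_m,C^z_{T_m})$, therefore have the required law. By the dual form of (W1), these sets of paths converge as $m\to\infty$ to the corresponding set for $T$.
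\end{proof}

\section{The phase transition along a single vein}\label{sec:vein}

\subsection{The free vein}

Let $\mathcal{P}$ be a Poisson process on $(0,\infty)^2$ with Lebesgue intensity, independent of the web. We call its points \textbf{marks}.

\begin{definition}
Fix $z=(t,x)$ and let $0\le b<t$. The \textbf{free $R_n$-vein} to $z$ started at time $b$ is the following sequence of cells. The first is $K^z(b)$. When the current cell is $K$, wait for the next mark $(s,u)$ with $s<t$ and $u\le R_n(|K_s|)$; then $K$ bursts and is replaced by $K^z(s)$. We write $\sigma^b_n(s)$ for the birth time of the cell that is current at time $s\in[b,t]$.
\end{definition}

\begin{lemma}\label{lem:mono}
If $n\le n'$ and $b\le b'$, then $\sigma_n^b(s)\le\sigma_{n'}^{b'}(s)$ for all $s\in[b',t]$.
\end{lemma}

\begin{proof}
The inequality holds at $s=b'$, and the two sides change only at the finitely many marks in $(b',t)\times(0,n']$. While it holds, the second cell lies inside the first, and so has at least as large a rate. A mark that bursts the first cell therefore also bursts the second.
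\end{proof}

\subsection{The height at an exponential time}

Let $G_n(t)$ be the height at time $t$ of the last cell of the free $R_n$-vein to $(t,0)$ started at time $0$. Define $\phi_n$ and $Z_n$ like $\phi$ and $Z$, with $R_n$ in place of $R$. Since $R_n$ is bounded, $\phi_n(0)$ and $Z_n$ are finite.

\begin{proposition}\label{prop:density}
If $\mathbf{e}$ is an independent exponential random variable of mean one, then $G_n(\mathbf{e})$ has density $g\phi_n(g)/Z_n$.
\end{proposition}

\begin{proof}
Let $f\ge0$ be bounded and measurable, and let $z=(t,0)$. Let $\gamma$ be the height process of $K^z(0)$, and put
\[
F_t(\gamma):=f(\gamma_t)\exp\Big\{-\int_0^tR_n(\gamma_u)\,\dd u\Big\},\qquad m(t):=\E[F_t(\gamma)].
\]
Thus $m(t)$ is the contribution to $\E[f(G_n(t))]$ from the event that no burst occurs.

\smallskip\noindent\textbf{The last burst.}
Bursts occur at time $s$ at rate $R_n(H_s)$, where $H_s$ is the height of the current cell. Given the web, a burst at time $s$ is the last one with probability $\exp\{-\int_s^tR_n(|K^z(s)_u|)\,\dd u\}$. Now $K^z(s)$ and $C^z_s$ are determined by the web after time $s$, while up to time $s$ the vein to $z$ is the vein to $(s,C^z_s)$. By (W5), $H_s$ is independent of $K^z(s)$ and distributed as $G_n(s)$. The Mecke formula \cite[Theorem 4.1]{LP} therefore gives
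\[
\E[f(G_n(t))]=m(t)+\int_0^t\E[R_n(G_n(s))]\,m(t-s)\,\dd s.
\]
Integrating against $e^{-t}\dd t$, we find
\begin{equation}\label{eq:renewal}
\E[f(G_n(\mathbf{e}))]=\kappa_n\int_0^\infty e^{-t}m(t)\,\dd t,
\end{equation}
where $\kappa_n=1+\E[R_n(G_n(\mathbf{e}))]$ does not depend on $f$.

\smallskip\noindent\textbf{Size-biasing.}
Consider the web paths started at time $0$ from the points of $\varepsilon(\theta+\mathbb{Z})$, with $\theta$ independent and uniform on $[0,1]$. Exactly one pair of consecutive paths passes on either side of $z$. Let $\gamma^\varepsilon$ be the distance between them. Write $\pi^y$ for the path from $(0,y)$, and $D:=\pi^\varepsilon-\pi^0$. Summing over the pairs and then using translation invariance, we get
\begin{align*}
\E[F_t(\gamma^\varepsilon)]
&=\frac1\varepsilon\int_{\mathbb{R}}\E\big[F_t(\pi^{y+\varepsilon}-\pi^y);\ \pi^y(t)<0<\pi^{y+\varepsilon}(t)\big]\,\dd y\\
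&=\frac1\varepsilon\int_{\mathbb{R}}\E\big[F_t(D);\ \pi^0(t)<-y<\pi^{\varepsilon}(t)\big]\,\dd y
=\frac1\varepsilon\,\E[F_t(D)D_t].
\end{align*}
The selected pair starts within $\varepsilon$ of the tip of $K^z(0)$. By (W4), the boundary paths of this cell are the only paths from its tip, so by compactness the pair converges to them as $\varepsilon\downarrow0$. By (W2), for each $u\in(0,t]$ we eventually have $\gamma^\varepsilon_u=\gamma_u$. Bounded convergence now gives
\begin{equation}\label{eq:palm}
\int_0^\infty e^{-t}m(t)\,\dd t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^\infty e^{-t}\,\E[F_t(D)D_t]\,\dd t.
\end{equation}

\smallskip\noindent\textbf{The Green function.}
The process $D$ is a Brownian motion with generator $\dd^2/\dd g^2$, started from $\varepsilon$ and absorbed at $0$. When it is also killed at rate $1+R_n$, its expected occupation density on $(0,\infty)$ is
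\[
g\longmapsto\chi(\varepsilon\wedge g)\,\phi_n(\varepsilon\vee g)/\phi_n(0),
\]
where $\chi''=(1+R_n)\chi$, $\chi(0)=0$ and $\chi'(0)=1$; see \cite[Chapter II]{BS}. The integral on the right of \eqref{eq:palm} is the integral of $gf(g)$ against this density. Since $\chi(\varepsilon)/\varepsilon\to1$ and the range $g<\varepsilon$ is negligible, \eqref{eq:renewal} becomes
\[
\E[f(G_n(\mathbf{e}))]=\frac{\kappa_n}{\phi_n(0)}\int_0^\infty f(g)\,g\phi_n(g)\,\dd g.
\]
Taking $f=1$ identifies the constant as $1/Z_n$.
\end{proof}

\subsection{The phase transition}

\begin{theorem}\label{thm:vein}
Fix $z=(t,x)$, and let $\sigma:=\lim_n\sigma^0_n(t)$, which exists by Lemma \ref{lem:mono}. If $Z=\infty$ then $\sigma=t$ almost surely. If $Z<\infty$ then $\sigma<t$ almost surely.
\end{theorem}

\begin{proof}
We may take $x=0$. By Lemma \ref{lem:mono}, $G_n(t)$ decreases to a limit $G(t)$. If $\sigma<t$ then $G(t)\ge|K^z(\sigma)_t|>0$. If $\sigma=t$ then $G(t)=0$, by equicontinuity. So we must compute $p(t):=\mathbb{P}(G(t)>0)$.

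Let $n\ge R(1)$. By uniqueness of the decreasing solution, $\phi_n=\phi$ on the half-line where $R\le n$. The function $w=\phi_n'\phi-\phi_n\phi'$ vanishes on $[1,\infty)$, and $w'=(R_n-R)\phi_n\phi\le0$. Hence $w\ge0$, so $\phi_n/\phi$ is nondecreasing and $\phi_n\le\phi$. It follows that $Z_n\to Z$. Letting $n\to\infty$ in Proposition \ref{prop:density}, we see that $G(\mathbf{e})=0$ if $Z=\infty$, and that $G(\mathbf{e})$ has density $g\phi(g)/Z$ if $Z<\infty$.

Thus $\int_0^\infty e^{-t}p(t)\,\dd t$ equals $0$ in the first case and $1$ in the second. Lemma \ref{lem:mono}, applied to the starting time, shows that $p$ is nondecreasing. So $p$ is identically $0$ or identically $1$, respectively.
\end{proof}

The number $6$ comes from the following calculation.

\begin{lemma}\label{lem:six}
If $g^2R(g)\ge6$ for all small $g$, then $Z=\infty$. If $\limsup_{g\downarrow0}g^2R(g)<6$, then $Z<\infty$.
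\end{lemma}

\begin{proof}
The function $V:=3g^2\phi-g^3\phi'$ is positive, and by \eqref{eq:ode},
\[
V'=\big(6-g^2-g^2R(g)\big)\,g\phi .
\]
In the second case $V'\ge\eta\,g\phi$ on $(0,\delta]$ for some $\eta,\delta>0$, so $\eta\int_0^\delta g\phi\,\dd g\le V(\delta)<\infty$.

In the first case $V$ is nonincreasing on some $(0,\delta]$. On this interval, $(\phi/g^3)'=-V/g^6\le-V(\delta)/g^6$. Integrating from $g$ to $\delta$ gives $\phi(g)\ge\frac15V(\delta)(g^{-2}-\delta^{-5}g^3)$, so $g\phi(g)$ is not integrable at zero.
\end{proof}

\section{A joint construction of the marbles and proof of the main results}\label{sec:proof}

\subsection{The coupling}

Fix a sequence of distinct points $z_k=(t_k,x_k)$ of $(0,\infty)\times\mathbb{R}$ that includes all the rational ones. The first point $z_1$ may be chosen freely. Write $C^k:=C^{z_k}$ and $c_{jk}:=c(z_j,z_k)$. Let $\mathcal{P}_1,\mathcal{P}_2,\ldots$ be independent copies of $\mathcal{P}$, independent of the web.

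The \textbf{label} of a cell $K$ at time $s$ is the least $k$ such that $z_k\in K$ and $t_k>s$. It is nondecreasing in $s$, and finite until the cell closes. We construct $\M_n$ as in Definition \ref{df:marble}, with the following clocks. An active cell $K$ with label $k$ at time $s$ reads the marks of $\mathcal{P}_k$, and it bursts at the first mark $(s,u)$ that it reads after its birth with $u\le R_n(|K_s|)$.

Then $\M_n$ is an $R_n$-marble in $\W$. To see this, condition on the web. Each cell reads one Poisson process at a time, so its clock has the correct rate. A cell and its descendants read only those $\mathcal{P}_k$ with $z_k$ in that cell, so disjoint cells use independent processes. The cells created by a burst read only later marks, which are fresh by the strong Markov property of Poisson processes. Hence, generation by generation, the clocks are independent. In particular, the law of $(\W,\M_n)$ does not depend on the sequence $(z_k)$.

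The successive active cells containing $z_k$ form \textbf{vein $k$} of $\M_n$. Their labels are at most $k$ before time $t_k$, so there are finitely many of them. Vein $1$ is the free vein to $z_1$ with marks $\mathcal{P}_1$.

We call the times $t_k$ and the positive times $c_{jk}$ \textbf{special}. Since the marks are independent of the web, no mark occurs at a special time, and (W4) holds at the time of every mark. In particular, a cut made by vein $k$ at a time $\tau<t_k$ contains the point $(\tau,C^k_\tau)$.

\subsection{Proof of Theorem \ref{thm:test} when $Z=\infty$}

By Theorem \ref{thm:vein}, the time of the last cut made by vein $1$ before $t_1$ tends to $t_1$ as $n\to\infty$. So $\M_n$ contains paths whose starting points tend to $z_1$. By (W1) and (W4), these paths converge to $\pi^{z_1}$. Since $z_1$ was arbitrary, $d(\pi^z,\M_n)\to0$ in probability for every fixed $z$.

As $\M_n\subseteq\W$, we have for every $k$
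\[
d_{\mathcal H}(\M_n,\W)\le d_{\mathcal H}\big(\{\pi^{z_1},\ldots,\pi^{z_k}\},\W\big)+\max_{j\le k}d(\pi^{z_j},\M_n).
\]
The first term tends to zero as $k\to\infty$, so $\M_n\to\W$ in probability. Skorokhod's representation theorem on the Polish space $\mathcal{H}$ provides versions that converge almost surely. \qed

\subsection{Proof of Theorem \ref{thm:test} when $Z<\infty$}

We first show that each vein settles down.

\begin{proposition}\label{prop:stable}
Suppose that $Z<\infty$. Let $k\ge1$, let $t\le t_k$ be a special time, and consider the cell of vein $k$ of $\M_n$ that is active at time $t$. For large $n$, its cross-section at time $t$ and its bursting time in $(t,\infty]$ do not depend on $n$.
\end{proposition}

\begin{proof}
Call a vein \textbf{stable at $t$} if this cross-section does not depend on $n$ for large $n$.

\smallskip\noindent\textbf{Stability determines the bursting time.}
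The cross-section at time $t$ determines the rest of the cell $K$, and hence the marks that it reads after time $t$. Consider those of its marks $(s,u)$ for which $u\le R(|K_s|)$. There are finitely many in each compact interval $[t,t']$ ending before the cell closes, because there the label is bounded and the height is bounded below. If there are none at all, the cell does not burst. Otherwise the first one, $(\tau,u)$, bursts it as soon as $n\ge u$.

\smallskip\noindent\textbf{Free veins are stable.}
Consider the free veins to $z_k$ with marks $\mathcal{P}_k$. By Lemma \ref{lem:markov} and Theorem \ref{thm:vein}, we have $\lim_n\sigma_n^{t-h}(t)<t$ for every rational $h\in(0,t)$. By Lemma \ref{lem:mono}, it follows that $s:=\lim_n\sigma^b_n(t)<t$ simultaneously for all starting times $b<t$. The cross-sections at time $t$ of the vein started at $b$ are then a decreasing sequence of bounded intervals, with endpoints in the locally finite set $\xi_{s,t}$. Such a sequence is eventually constant.

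\smallskip\noindent\textbf{Induction on $k$.}
Let $c:=\max_{j<k}c_{jk}$, with $c=-\infty$ when $k=1$. By \eqref{eq:share}, a cell of vein $k$ born after time $c$ contains none of $z_1,\ldots,z_{k-1}$, and so has label $k$ until time $t_k$. If $c<0$, then vein $k$ is a free vein and we are done.

Otherwise $c=c_{jk}>0$ for some $j<k$. By \eqref{eq:share}, veins $j$ and $k$ have the same active cells up to and including time $c$. By induction, vein $k$ is stable at all special times up to and including $c$. So for large $n$ the cell active at time $c$ has a cross-section and a bursting time $\tau>c$ that do not depend on $n$. This gives stability at special times between $c$ and $\tau$. If $\tau<t_k$, then from time $\tau$ onwards vein $k$ is the free vein started at $\tau$, which is stable at the remaining special times.
\end{proof}

\begin{proof}[Proof of convergence]
If $R\equiv0$, all the $\M_n$ are equal, so assume otherwise. Let $\M$ be the set of paths $\pi\in\W$ with $\liminf_nd(\pi,\M_n)=0$. We show that $d(\pi,\M_n)\to0$ for each $\pi\in\M$. Since all these sets lie in the compact space $\W$, this implies that $\M_n\to\M$ in $\mathcal{H}$.

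Paths starting at time $0$ belong to every $\M_n$. So do the paths at infinity added by the compactification. Indeed, $R_n>0$ near zero, so in any time interval the cells born at time $0$ burst with positive intensity. They burst independently given the web, so by ergodicity they do so arbitrarily high up and arbitrarily low down.

We may thus assume that $\pi$ is real-valued and starts at a time $s\in(0,\infty)$. Along a subsequence there are paths $\pi_n\to\pi$, with $\pi_n$ starting on a cut of $\M_n$ at a time $s_n\to s$. Take rationals $0<p<s<q<r$. By (W2), we can choose $z_i=(r,x_i)$ and $z_j=(r,x_j)$ with $x_i<\pi(r)<x_j$ such that $\pi(r)$ is the only point of $\xi_{q,r}$ in $[x_i,x_j]$. Let $a:=p\vee c_{ij}$, which is a special time, and put
\[
\Delta:=\{(u,y):a<u<q,\ C^i_u<y<C^j_u\}.
\]
Web paths cannot cross $C^i$ or $C^j$, so
\begin{equation}\label{eq:funnel}
\text{every web path starting in $\Delta$ agrees with $\pi$ from time $r$ onwards.}
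\end{equation}
We will find a cut that meets $\Delta$ and occurs in all but finitely many of the marbles.

For large $n$ in the subsequence, $p<s_n<q$ and $x_i<\pi_n(r)<x_j$. Hence $C^i\le\pi_n\le C^j$ on $[s_n,r]$. By (W4), $\pi_n$ cannot run along a dual path, and $s_n$ is not special, so $c_{ij}<s_n$. The cut on which $\pi_n$ starts is an open segment, and therefore meets $\Delta$. The cell that made this cut thus contains a point $z_{k(n)}\in\Delta$ with $t_{k(n)}>s_n$.

The dual paths $C^{k(n)}$ stay between $C^i$ and $C^j$, and they take only finitely many positions at time $a$. This is clear if $a=c_{ij}$. If $a=p$ it follows from the dual form of (W2), since they eventually start after time $(p+s)/2$. Passing to a further subsequence, we may assume that they all take the same position. By \eqref{eq:share}, the veins $k(n)$ then share their active cell at time $a$ in every marble $\M_m$. By Proposition \ref{prop:stable}, there is an $N$ such that the cross-section of this cell at time $a$, and its bursting time $\tau$, are the same for all $m\ge N$.

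Take one $n\ge N$ from the subsequence. Vein $k(n)$ of $\M_n$ has a burst at time $s_n>a$, so $a<\tau\le s_n$. The cut made at time $\tau$ contains $(\tau,C^{k(n)}_\tau)$, which lies in the closure of $\Delta$, and so the cut meets $\Delta$. It occurs in $\M_m$ for every $m\ge N$.

By \eqref{eq:funnel}, each of these marbles contains a path that starts at a time in $(p,q)$ and agrees with $\pi$ from time $r$ onwards. By equicontinuity, the distance from any such path to $\pi$ tends to zero as $p\uparrow s$ and $r\downarrow s$. Hence $d(\pi,\M_m)\to0$.
\end{proof}

\begin{proof}[Proof that each point lies in a bubble]
The law of $\M$ is the limit of the laws of the $\M_n$, so it does not depend on the sequence $(z_k)$. It is therefore enough to consider the point $z_1$. By Theorem \ref{thm:vein}, the cell of vein $1$ that is active at time $t_1$ is born no later than some $\sigma<t_1$, for all $n$. By Proposition \ref{prop:stable}, for large $n$ it bursts at a time $\tau\in(t_1,\infty]$ that does not depend on $n$. The open set $\{(u,y)\in K^{z_1}(\sigma):u<\tau\}$ contains $z_1$, and for large $n$ it meets no path of $\M_n$. Hence it meets no path of $\M$, and $z_1$ lies in a bubble.
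\end{proof}

This completes the proof of Theorem \ref{thm:test}. Together with Lemma \ref{lem:six}, it proves Theorem \ref{thm:main}.

\section{The critical case}\label{sec:critical}

Fix $\beta>0$, and write $\ell=\log(1/g)$ and $\psi(g)=g^{-2}\ell^{-\beta}$. For $g$ in a sufficiently small interval $(0,\delta]$, the function
\[
R(g):=\frac{\psi''(g)}{\psi(g)}-1=\frac1{g^2}\Big(6-\frac{5\beta}{\ell}+\frac{\beta(\beta+1)}{\ell^2}\Big)-1
\]
is positive and decreasing. Extend it to a positive decreasing function on $(0,\infty)$. Then $g^2R(g)\to6$ as $g\downarrow0$.

On $(0,\delta]$, every solution of \eqref{eq:ode} has the form
\[
A\,\psi(g)+B\,\psi(g)\int_0^g\psi(y)^{-2}\,\dd y .
\]
The second term tends to zero as $g\downarrow0$, so the positive decreasing solution $\phi$ has $A>0$. Thus $Z<\infty$ if and only if $g^{-1}\ell^{-\beta}$ is integrable at zero, that is, if and only if $\beta>1$. By Theorem \ref{thm:test}, the limiting marble is the Brownian web when $\beta\le1$, and has bubbles when $\beta>1$.

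\end{document}
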